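\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\newtheorem{fact}[teo]{Fact}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\ZFC}{\mathrm{ZFC}}

\begin{document}

\title{Iterating semiproper forcing without virtual models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Veli\v{c}kovi\'c's theorem that semiproper forcing can be
iterated with finite supports and side conditions. The proof uses neither virtual
models nor fusion.
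\end{abstract}

\maketitle

\section*{Introduction}

A class of forcing notions becomes far more useful once we know how to iterate it.
For semiproper forcing this was achieved by Shelah \cite{Sh}, whose revised countable
support iteration led to the consistency of Martin's Maximum \cite{FMS}. His
construction has been reworked by Donder (see \cite{Fu}), Schlindwein \cite{Sc} and
Miyamoto \cite{Mi}. In these treatments a semigeneric condition at a limit stage is
obtained by fusion from an infinite sequence of approximations. Donder's version is
probably the simplest. It reduces the problem to separate preservation theorems for
inverse and direct limits, which are assumed in \cite{Fu} and proved in \cite{VAS}.

Neeman \cite{Ne} found a way to iterate proper forcing with finite supports, using
chains of elementary submodels as side conditions. Gitik and Magidor \cite{GM} and
Veli\v{c}kovi\'c \cite{Ve} extended it to semiproper forcing. The main theorem of
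\cite{Ve} takes an inaccessible $\kappa$ and an arbitrary bookkeeping function, and
produces an iteration with finite conditions in which each stage is a complete suborder
of the later ones and the limit is semiproper and $\kappa$-c.c. A detailed account was
later given by Kasum and Veli\v{c}kovi\'c \cite{KV}. In this iteration a side condition
must be consulted at stages which do not belong to it. This calls for a theory of virtual
models and their projections, and for an analysis of when a model becomes active.

We avoid all of this by making two changes. First, our models live in intermediate
extensions, so that we can prove by induction that all the quotients of the iteration are
semiproper. Second, each model is attached to a single limit stage and is cofinal in
it. The model is then consulted only at stages which belong to it, and the stretch
between two such stages is treated as one semiproper forcing. Side conditions attached
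to different stages are never compared. At limits the proof comes down to one
amalgamation of ordinary $\in$-chains, which serves for all cofinalities and also
replaces the preservation theorems for inverse and direct limits.

Our posets are not those of \cite{Ve}. We prove the theorem in the form stated above,
with all four properties listed in \cite[\S3]{Ve}, and we obtain the semiproperness of
the quotients as well. Several ingredients are borrowed. Amalgamation of $\in$-chains by
reflection is due to Todor\v{c}evi\'c \cite{To}, and models marked by stages of an
iteration occur in the work of Asper\'o and Mota \cite{AM}. Lemma~\ref{chain} is the
argument used for working parts in \cite{Ne} and \cite[Lemma~3.5]{Ve}. As in Donder's
iteration, we collapse between the iterands and depart from the direct limit only when the
cofinality has become countable. The use of the collapses in Lemma~\ref{trace}
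corresponds to \cite[Claim~3.8]{Ve}.

In \S1 we recall what we need about generic extensions of models. In \S2 we describe the
side conditions for one limit stage. In \S3 we define the iteration and prove the
theorem. We assume only the basic theory of forcing and of proper forcing, as in \cite{Ku}
and \cite{Ab}.

\section{Chains of models}

Forcing notions are preorders with a largest element. As usual, we speak as if generic
filters existed. A suborder $\PP$ of $\RR$ is \emph{complete} if members of $\PP$ which
are compatible in $\RR$ are compatible in $\PP$, and each $r\in\RR$ has a
\emph{reduction}, i.e.\ some $p\in\PP$ all of whose extensions in $\PP$ are compatible
with $r$. If $G$ is generic over $\PP$, then $\RR/G$ is the set of conditions in $\RR$
compatible with every member of $G$. The $V[G]$-generic filters over $\RR/G$ are exactly
the $V$-generic filters over $\RR$ which include $G$. It follows that dense subsets of
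$\RR$ remain dense in $\RR/G$, and that taking a quotient in two steps or in one gives the
same result.

The following is standard. We write $N[G]$ for the set of interpretations of the names in $N$.

\begin{fact}\label{ext}
Let $A$ be either $H(\theta)$, for a regular uncountable $\theta$, or a $V_\delta$ which
satisfies $\ZFC$. Let $N\prec A$, let $\QQ\in N$ be a forcing notion, and let $G$ be
generic over $\QQ$.
\begin{itemize}
\item[(a)] $A[G]$ is the $H(\theta)$, respectively the $V_\delta$, of $V[G]$, and $N[G]$ is
the least elementary submodel of $A[G]$ which includes $N\cup\{G\}$.
\item[(b)] If $\lambda$ is regular and uncountable and $\QQ\in H(\lambda)\in N$, then
$N[G]\cap H(\lambda)[G]=(N\cap H(\lambda))[G]$.
\end{itemize}
\end{fact}

We call $G$ \emph{$N$-semigeneric} if $N[G]\cap\omega_1^V=N\cap\omega_1^V$, and we apply
the same word to a condition which forces this. Thus $\QQ$ is \emph{semiproper} if, for
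large regular $\theta$ and club many countable $N\prec H(\theta)$, each $p\in N\cap\QQ$ has
an $N$-semigeneric extension or, equivalently, lies in an $N$-semigeneric filter.
Semiproper forcing preserves $\omega_1$. Recall that if $\QQ$ is semiproper and
$\QQ\in V_\delta\subseteq A$, with $V_\delta\models\ZFC$, then the same conclusion holds
for every countable $N\prec A$ containing $\QQ$. Indeed, only the conditions and the nice
names for countable ordinals in $N$ matter, and $N$ contains a club of countable sets of
these for which the conclusion holds.

\begin{defi}
Suppose $V_\delta\models\ZFC$. A \emph{$\delta$-chain} is a finite set which is linearly
ordered by $\in$, and each member of which is a countable elementary submodel either of
$V_\delta$ or of $H(\delta^+)$.
\end{defi}

Since the models are countable, a $\delta$-chain is also increasing under inclusion.

\begin{lemma}\label{chain}
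Let $\N$ be a $\delta$-chain, $\QQ\in V_\delta$ a semiproper forcing and $p\in\QQ$. Suppose
$\QQ$ and $p$ belong to every $N\in\N$. Then $p$ lies in a generic filter $G$ which is
$N$-semigeneric for all $N\in\N$, and $\N[G]=\{N[G]:N\in\N\}$ is a $\delta$-chain in $V[G]$.
\end{lemma}

\begin{proof}
List $\N$ as $N_0\in\dots\in N_{k-1}$ and let $p_0=p$. Given $p_i\in N_i$, choose an
$N_i$-semigeneric $p_{i+1}\le p_i$. If $i+1<k$, we can choose it in $N_{i+1}$ by
elementarity. Let $G$ contain $p_k$. For $i<j$, the model $N_j[G]$ contains $N_i$ and $G$,
and hence $N_i[G]$.
\end{proof}

We also use the \emph{$\in$-collapse} of $H(\lambda)$, for regular $\lambda\ge\omega_2$
(see \cite{To,Ne}). Its conditions are the finite $\in$-chains of countable elementary
submodels of $H(\lambda)$, ordered by reverse inclusion. It is proper. Indeed, if
$p\in M\prec H(\theta)$, then $p\cup\{M\cap H(\lambda)\}$ is a condition, and any
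extension $r$ of it is compatible with every extension of $r\cap M$ in $M$. The generic
chain covers $H(\lambda)$ and its members have distinct intersections with $\omega_1$, so
$\lambda$ acquires cardinality $\omega_1$.

\section{The side conditions}

For the rest of the paper $\kappa$ is inaccessible and $U:\kappa\to V_\kappa$ is an
arbitrary function. Following \cite{Ve}, put
\[
E=\{\alpha<\kappa:(V_\alpha,\in,U\rest\alpha)\prec(V_\kappa,\in,U)\},\qquad
E^*=E\cup\{\alpha+1:\alpha\in E\},
\]
and let $\nxt(\alpha)$ be the least member of $E$ above $\alpha$. Both sets are club in
$\kappa$. A \emph{limit stage} is a limit point of $E$, and we count $\kappa$ as one. The
letters $\eta,\zeta,\xi$ always denote members of $E^*$.

In this section we fix a limit stage $\delta$ and a sequence of forcing notions
$\vec\PP=(\PP_\xi:\xi\in E^*\cap\delta)$, the first of which is trivial, such that:
\begin{itemize}
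\item[(H1)] $\vec\PP\rest(\alpha+2)\in V_{\nxt(\alpha)}$, for $\alpha\in E\cap\delta$;
\item[(H2)] if $\zeta\le\xi<\delta$, then $\PP_\zeta$ is a complete suborder of $\PP_\xi$
and forces that $\PP_\xi/\dot G_\zeta$ is semiproper;
\item[(H3)] $\PP_{\nxt(\alpha)}$ forces $|\alpha|\le\omega_1$, for $\alpha\in E\cap\delta$.
\end{itemize}
These hypotheses then hold for all smaller limit stages too, and each $\PP_\xi$ preserves
$\omega_1$. By $G_\xi$ we always mean a $V$-generic filter over $\PP_\xi$. If
$G_\zeta\subseteq G_\xi$ and $N$ is a model in $V[G_\zeta]$ which contains $G_\zeta$ and
$\PP_\xi$, then $N[G_\xi]$ is its extension by the forcing $\PP_\xi/G_\zeta$.

\begin{defi}
A \emph{$\delta$-state} at $\zeta<\delta$ is a pair $(G_\zeta,\N)$ such that $\N$ is a
$\delta$-chain of $V[G_\zeta]$, possibly empty, and each $N\in\N$ contains $G_\zeta$ and
contains $\vec\PP\rest\beta$ for arbitrarily large $\beta<\delta$.
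\end{defi}

For such an $N$, the set $N\cap E^*\cap\delta$ is cofinal in $\delta$, and $\PP_\xi\in N$
for each $\xi$ in this set. In particular $N$ has rank at least $\delta$, and $\N$ is empty
unless $\cof(\delta)=\omega$ in $V[G_\zeta]$.

\begin{defi}
Let $(G_\zeta,\N)$ and $(G_\xi,\M)$ be $\delta$-states with $\zeta\le\xi$ and
$G_\zeta\subseteq G_\xi$. A \emph{continuation} of $N\in\N$ is the last term of a sequence
$N=N_0,\dots,N_n$ for which there are $\zeta=\xi_0\le\dots\le\xi_n=\xi$ such that, for $i<n$,
\[
\xi_{i+1}\in N_i,\qquad N_{i+1}=N_i[G_\xi\cap\PP_{\xi_{i+1}}],\qquad
N_{i+1}\cap\omega_1=N_i\cap\omega_1.
\]
We say that $(G_\xi,\M)$ \emph{extends} $(G_\zeta,\N)$ if every member of $\N$ has a
continuation in $\M$.
\end{defi}

This relation is reflexive and transitive.

\begin{lemma}\label{advance}
Let $(G_\zeta,\N)$ be a $\delta$-state, $\zeta\le\xi<\delta$ and $d\in\PP_\xi/G_\zeta$.
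Suppose $\xi$ and $d$ belong to every $N\in\N$. Then there is $G_\xi\supseteq G_\zeta$
containing $d$ which is $N$-semigeneric for all $N\in\N$, and $(G_\xi,\N[G_\xi])$ is a
$\delta$-state extending $(G_\zeta,\N)$. In particular, every $\delta$-state has extensions
at arbitrarily large $\xi<\delta$.
\end{lemma}

\begin{proof}
By (H2) we can apply Lemma~\ref{chain} in $V[G_\zeta]$ to $\PP_\xi/G_\zeta$. For the last
statement, let $d$ be trivial and take $\xi$ in the least model of $\N$, if there is one.
\end{proof}

We next turn a large model into a side condition. If $\delta$ is regular, let
$\eta_0=\min E$. If it is singular, use (H3) to fix $\eta_0\in E\cap\delta$ such that
$\PP_{\eta_0}$ forces $\cof(\delta)\le\omega_1$. Fix also a regular $\theta$ much larger than
$\kappa$.

\begin{defi}
Let $\eta_0\le\eta<\delta$. A model $M\in V[G_\eta]$ is \emph{suitable at $\eta$} if it is a
countable elementary submodel of $H(\theta)[G_\eta]$ containing $\eta$, $G_\eta$, $\delta$ and
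$\vec\PP$. We then let $\gamma(M)=\sup(M\cap\delta)$ and
\[
M^*=\begin{cases}
M\cap H(\delta^+)[G_\eta]&\text{if }\gamma(M)=\delta,\\
M\cap V_{\gamma(M)}[G_\eta]&\text{if }\gamma(M)<\delta.
\end{cases}
\]
\end{defi}

\begin{lemma}\label{trace}
Let $M$ be suitable at $\eta$ and let $\gamma=\gamma(M)$.
\begin{itemize}
\item[(a)] $\gamma$ is a limit stage and $(G_\eta,\{M^*\})$ is a $\gamma$-state.
\item[(b)] Suppose $\xi\in M$, $\eta\le\xi<\delta$, and $G_\xi\supseteq G_\eta$ is
$M^*$-semigeneric. Then $M'=M[G_\xi]$ is suitable at $\xi$, and
\[
M'\cap\omega_1=M\cap\omega_1,\qquad\gamma(M')=\gamma,\qquad (M')^*=M^*[G_\xi].
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $E\cap\delta\in M$, the ordinal $\gamma$ is a limit point of $E$. The model $M^*$
contains $G_\eta$ and $\vec\PP\rest\beta$ for every $\beta\in M\cap\delta$. If
$\gamma=\delta$, it is elementary in $H(\delta^+)[G_\eta]$. If $\gamma<\delta$, then
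$M^*=M\cap V_\delta[G_\eta]$. Both $M^*$ and $V_\gamma[G_\eta]$ are then elementary in
$V_\delta[G_\eta]$, the latter by Fact~\ref{ext}(a). Hence $M^*\prec V_\gamma[G_\eta]$.

(b) Clearly $M'$ is suitable. Let $B$ be $H(\delta^+)$ if $\gamma=\delta$, and $V_\gamma$
otherwise. In either case $B[G_\eta]$ is, in $V[G_\eta]$, a union of sets $H(\lambda)\in M$
with $\lambda$ regular and $\PP_\xi\in H(\lambda)$. By Fact~\ref{ext}(b),
\[
M'\cap B[G_\xi]=M^*[G_\xi].
\]
This gives $M'\cap\omega_1=M\cap\omega_1$, and it remains to see that $\gamma(M')=\gamma$.

If $\delta$ is regular in $V$, then it is regular in $V[G_\eta]$ and larger than $|\PP_\xi|$.
So the possible values of a name in $M$ for an ordinal below $\delta$ are bounded by a member
of $M\cap\delta$. If $\delta$ is singular in $V$, then $M$ contains a map
$f:\omega_1\to\delta$ with cofinal range, because $\eta\ge\eta_0$. By elementarity
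$f[M'\cap\omega_1]$ is cofinal in $M'\cap\delta$, and this set equals
$f[M\cap\omega_1]\subseteq M$.
\end{proof}

\section{The iteration}

We shall construct forcing notions $\PP_\alpha$, for $\alpha\in E^*\cup\{\kappa\}$, with
the following properties. The first four are those of \cite{Ve}.
\begin{itemize}
\item[$(i)$] For $\alpha\in E$, the poset $\PP_\alpha$ is uniformly definable in $V_\kappa$
from $\alpha$ and $U\rest\alpha$, and $|\PP_\alpha|<\nxt(\alpha)$.
\item[$(ii)$] Whenever $\alpha\in E$ and $U(\alpha)$ is a $\PP_\alpha$-name for a semiproper
forcing, $\PP_{\alpha+1}\cong\PP_\alpha*U(\alpha)$.
\item[$(iii)$] $\PP_\alpha$ is a complete suborder of $\PP_\beta$ whenever $\alpha<\beta$.
\item[$(iv)$] At a limit stage $\delta$ which is inaccessible or has cofinality $\omega_1$,
the poset $\PP_\delta$ is the direct limit $\PP_{<\delta}=\bigcup_{\xi<\delta}\PP_\xi$.
\item[$(v)$] $\PP_\alpha$ forces that $\PP_\beta/\dot G_\alpha$ is semiproper whenever
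$\alpha\le\beta$.
\end{itemize}

Conditions will be finite functions with domain included in $E^*$. The value at $\alpha+1$,
for $\alpha\in E$, is a working part. The value at a point of $E$ is a side condition, given by a
name for a finite $\in$-chain of countable models.

We start with $\PP_{\min E}=\{\emptyset\}$. For $\alpha\in E$, let $\dot\QQ_\alpha$ be
$U(\alpha)$ if this is a $\PP_\alpha$-name for a semiproper forcing, and the canonical name for
the trivial forcing otherwise. Let $\dot\QQ_{\alpha+1}$ be the canonical
$\PP_{\alpha+1}$-name for the $\in$-collapse of $H(\alpha^+)$. If $\xi'$ is the successor of
$\xi$ in $E^*$, let $\PP_{\xi'}$ be $\PP_\xi*\dot\QQ_\xi$. Here we write the pair $(b,\dot w)$
as $b\cup\{(\xi',\dot w)\}$, or just as $b$ when $\dot w$ is the canonical name for the
largest condition.

Now let $\delta$ be a limit stage. Until Theorem~\ref{final} we assume that the construction
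below $\delta$ satisfies (H1)--(H3).

\begin{defi}\label{limit}
$\PP_\delta$ consists of the members of $\PP_{<\delta}$ together with all functions
\[
\langle b,\zeta,\dot\N\rangle=b\cup\{(\delta,(\zeta,\dot\N))\},
\]
where $\zeta<\delta$, $b\in\PP_\zeta$, $\dot\N\in H(\delta^+)$ is a $\PP_\zeta$-name, and $b$
forces that $(\dot G_\zeta,\dot\N)$ is a $\delta$-state with a nonempty chain. For any
$\zeta<\delta$ and $b\in\PP_\zeta$, we also let $\langle b,\zeta,\emptyset\rangle$ stand for $b$.

We put $\langle c,\xi,\dot\M\rangle\le\langle b,\zeta,\dot\N\rangle$ if $c\le b$ in
$\PP_{<\delta}$ and, unless $\dot\N=\emptyset$, we have $\zeta\le\xi$ and
\[
c\Vdash_{\PP_\xi}(\dot G_\xi,\dot\M)\text{ extends }(\dot G_\zeta,\dot\N).
\]
\end{defi}

This is a preorder which agrees with the old one on $\PP_{<\delta}$. We say that
$p=\langle b,\zeta,\dot\N\rangle$ \emph{describes} the state $(G_\zeta,\N)$ if $b\in G_\zeta$ and
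$G_\zeta$ interprets $\dot\N$ as $\N$. A state \emph{satisfies} $p$ if it extends a state
described by $p$. The next lemma lets us work with states instead of names.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] If a $\delta$-state $(G_\xi,\M)$ satisfies $p$ and $p'$, then it is described by some
$q\le p,p'$. A condition which describes it is compatible with every member of $G_\xi$.
\item[(b)] For $\eta<\delta$, the conditions $\langle c,\xi,\dot\M\rangle$ with $\xi\ge\eta$ are
dense in $\PP_\delta$.
\item[(c)] For $\eta<\delta$, the poset $\PP_\eta$ is a complete suborder of $\PP_\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take a name $\dot\M\in H(\delta^+)$ for $\M$, with $\dot\M=\emptyset$ if $\M$ is empty. The
requirements for $\langle c,\xi,\dot\M\rangle$ to be a condition below $p$ and $p'$ are true in
$V[G_\xi]$, so they are met by a strong enough $c\in G_\xi$. For the second statement,
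strengthen $c$ within $G_\xi$.

(b) Given $p$, take a state described by $p$, extend it beyond $\eta$ by Lemma~\ref{advance}, and
apply (a).

(c) If $\langle c,\xi,\dot\M\rangle$ extends two members of $\PP_\eta$, then so does $c$, and they
are compatible in $\PP_\eta$ by (H2). If $q=\langle c,\xi,\dot\M\rangle$ with $\xi\ge\eta$, then
$c$ is a reduction of $q$ to $\PP_\xi$, since any $c'\le c$ in $\PP_\xi$ gives the common extension
$\langle c',\xi,\dot\M\rangle$. A reduction of $c$ to $\PP_\eta$ is then a reduction of $q$ and of
every weaker condition. By (b), this covers all conditions.
\end{proof}

\begin{lemma}\label{stack}
Let $M$ be suitable at $\zeta$ and let $\gamma=\gamma(M)$. Suppose $p\in M\cap\PP_\delta$ describes
$(G_\zeta,\K)$, and $(G_\zeta,\W)$ is a $\gamma$-state whose least model is $M^*$. Then
$p\in\PP_\gamma$, and $(G_\zeta,\K\cup\W)$ is a $\gamma$-state which satisfies $p$.
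\end{lemma}

\begin{proof}
If $\K$ is empty, then $p\in G_\zeta$ and there is nothing to prove. Otherwise $\K\in M$, since $p$
and $G_\zeta$ are in $M$. The members of $\K$ are countable, so they are subsets of $M$, and they
are cofinal in $\delta$. Hence $\gamma=\delta$ and $\K\subseteq M^*$. Every model in $\K$ therefore
belongs to every model in $\W$.
\end{proof}

The following amalgamation is the heart of the proof.

\begin{teo}\label{main}
Let $M$ be suitable at $\eta$, with $\PP_\delta\in M$, and let $\gamma=\gamma(M)$. Suppose
$q\in\PP_\gamma$ describes a $\gamma$-state $(G_\eta,\N)$ with $M^*\in\N$. Then $q$ is
$M$-semigeneric for $\PP_\delta/G_\eta$.
\end{teo}

\begin{proof}
Let $\tau\in M$ be a $\PP_\delta/G_\eta$-name for a countable ordinal, and let $D\in M$ be the dense
open set of conditions which decide $\tau$. Let $r\le q$ be in $\PP_\gamma/G_\eta$. We shall find
$r'\in D\cap\PP_\gamma$ which gives $\tau$ a value in $M$ and is compatible with $r$ in
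$\PP_\gamma/G_\eta$. This suffices: if $G_\delta\supseteq G_\eta$ contains $q$, then
$G_\delta\cap\PP_\gamma$ is generic over $\PP_\gamma/G_\eta$, and so it contains such an $r'$. The
existence of $r'$ is absolute, so we may look for it in further generic extensions.

Write $r=\langle c,\zeta,\dot\M\rangle$, as a member of $\PP_\gamma$. Then $\eta\le\zeta<\gamma$ and
$c\in\PP_\zeta/G_\eta$. Choose $G_\zeta\supseteq G_\eta$ containing $c$, and let $(G_\zeta,\M)$ be the
$\gamma$-state described by $r$. Since $r\le q$, the chain $\M$ contains a continuation of $M^*$. By
finitely many applications of Lemma~\ref{trace}(b), this continuation is $M_1^*$, for a model
$M_1\supseteq M$ which is suitable at $\zeta$ and has
\[
M_1\cap\omega_1=M\cap\omega_1,\qquad\gamma(M_1)=\gamma.
\]
Split $\M$ into the lower part $\Lc=\M\cap M_1^*$ and the upper part $\W=\M\setminus\Lc$, whose least
model is $M_1^*$. Being finite, $\Lc$ belongs to $M_1$. If $\gamma<\delta$ then $\Lc$ is empty, because
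the members of $\M$ have rank at least $\gamma$ and those of $M_1^*$ do not. So in either case
$(G_\zeta,\Lc)$ is a $\delta$-state.

We now reflect. The set $D$ remains dense in $\PP_\delta/G_\zeta$. So by Lemma~\ref{basic} there are
conditions $l$ and $r'=\langle d,\xi,\dot\K\rangle$ in $\PP_\delta/G_\zeta$ such that
\[
l\text{ describes }(G_\zeta,\Lc),\qquad r'\le l,\qquad r'\in D,\qquad\xi\ge\zeta.
\]
All the parameters are in $M_1$, so we can take $l$, $r'$ and $\xi$ in $M_1$. The value which $r'$ gives
to $\tau$ then lies in $M_1\cap\omega_1=M\cap\omega_1$.

Since $\xi\in M_1\cap\delta$, we have $\xi<\gamma$. Hence $\xi$ and $d$ belong to $M_1^*$, and so to every
model in $\W$. Also $d\in\PP_\xi/G_\zeta$. Apply Lemma~\ref{advance} to the $\gamma$-state
$(G_\zeta,\W)$ to get $G_\xi\supseteq G_\zeta$ containing $d$ such that $(G_\xi,\W[G_\xi])$ extends
$(G_\zeta,\W)$. By Lemma~\ref{trace}(b), the model $M_2=M_1[G_\xi]$ is suitable at $\xi$, we have
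$\gamma(M_2)=\gamma$, and $M_2^*$ is the least model of $\W[G_\xi]$. Let $\K$ be the interpretation of
$\dot\K$ by $G_\xi$. By Lemma~\ref{stack} for $M_2$ and $r'$, we get that $r'\in\PP_\gamma$ and that
\[
s=(G_\xi,\ \K\cup\W[G_\xi])
\]
is a $\gamma$-state which satisfies $r'$.

The models in $\Lc$ have continuations in $\K$, because $r'\le l$, and those in $\W$ have continuations in
$\W[G_\xi]$. Thus $s$ extends $(G_\zeta,\M)$, and so it satisfies $r$ as well. By Lemma~\ref{basic}(a), the
conditions $r$ and $r'$ have a common extension in $\PP_\gamma/G_\xi\subseteq\PP_\gamma/G_\eta$.
\end{proof}

It remains to carry out the induction.

\begin{teo}\label{final}
Let $\kappa$ be inaccessible and let $U:\kappa\to V_\kappa$. The finite support iteration with side
conditions defined above satisfies $(i)$--$(v)$. All its stages are semiproper, and their direct limit
$\PP_\kappa$ is semiproper and satisfies the $\kappa$-chain condition.
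\end{teo}

\begin{proof}
For $\alpha\in E$, the set $E\cap\alpha$ consists of those $\beta<\alpha$ for which
$(V_\beta,\in,U\rest\beta)\prec(V_\alpha,\in,U\rest\alpha)$. So the construction up to $\alpha$ is
uniformly definable in $V_\kappa$ from $\alpha$ and $U\rest\alpha$, and the next step needs only
$U(\alpha)$ in addition. Since $V_{\nxt(\alpha)}$ is elementary in $V_\kappa$ and contains these
parameters, we get $(i)$ and (H1). Property $(ii)$ holds by definition. We prove $(iii)$ and $(v)$ by
induction on $\beta$. They yield (H2), and (H3) holds by the choice of $\dot\QQ_{\alpha+1}$.

For $(iii)$, the successor step is standard and the limit step is Lemma~\ref{basic}(c). For $(v)$, fix
$\eta<\beta$ and $G_\eta$. Let $M\in V[G_\eta]$ be a countable elementary submodel of $H(\theta)[G_\eta]$
containing $\eta$, $G_\eta$, $\beta$ and the construction up to and including $\beta$. Let
$p\in M\cap\PP_\beta/G_\eta$. We need an $M$-semigeneric $G_\beta\supseteq G_\eta$ containing $p$.

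\medskip
\noindent{\bf Case 1.} $\beta$ is the successor of $\xi$ in $E^*$. Write $p=(b,\dot w)$. By induction there
is an $M$-semigeneric $G_\xi\supseteq G_\eta$ containing $b$. Since $\QQ_\xi$ is semiproper in $V[G_\xi]$, it
has an $M[G_\xi]$-semigeneric filter $g$ containing the interpretation of $\dot w$. Let $G_\beta=G_\xi*g$.
Then $M[G_\beta]\subseteq M[G_\xi][g]$ by Fact~\ref{ext}(a), so $G_\beta$ is as required.

\medskip
\noindent{\bf Case 2.} $\beta=\delta$ is a limit stage. We may assume that $\eta_0\in M$. By
Lemma~\ref{basic}(b) and elementarity, we may strengthen $p$ within $M\cap\PP_\delta/G_\eta$ and assume that
$p=\langle b,\zeta,\dot\K\rangle$, with $\zeta\in M$ and $\zeta\ge\eta,\eta_0$. By induction there is an
$M$-semigeneric $G_\zeta\supseteq G_\eta$ containing $b$. Then $M_0=M[G_\zeta]$ is suitable at $\zeta$. Let
$\gamma=\gamma(M_0)$ and let $(G_\zeta,\K)$ be the state described by $p$. By Lemmas~\ref{trace}(a)
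and~\ref{stack}, we have $p\in\PP_\gamma$, and $(G_\zeta,\K\cup\{M_0^*\})$ is a $\gamma$-state which satisfies
$p$. By Lemma~\ref{basic}(a), this state is described by some $q\le p$ in $\PP_\gamma/G_\zeta$. Let
$G_\delta\supseteq G_\zeta$ contain $q$. It is $M_0$-semigeneric by Theorem~\ref{main}. Since
$M[G_\delta]\subseteq M_0[G_\delta]$, it is $M$-semigeneric too.

\medskip
This proves $(v)$. As the first poset is trivial, every $\PP_\beta$ is semiproper, including $\PP_\kappa$.

If a limit stage $\delta$ is inaccessible or has cofinality $\omega_1$, then no $\PP_\zeta$ with $\zeta<\delta$
makes its cofinality countable, since $\PP_\zeta$ has size less than $\delta$ and preserves $\omega_1$. So every
$\delta$-state has an empty chain and $\PP_\delta=\PP_{<\delta}$. This is $(iv)$, and it applies in particular to
$\delta=\kappa$.

The chain condition follows by the usual argument. Let $X$ be a maximal antichain of $\PP_\kappa$. Since
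$|\PP_\xi|<\kappa$ for all $\xi<\kappa$, there are club many limit stages $\delta$ such that each member of
$\PP_{<\delta}$ is compatible with a member of $X\cap\PP_{<\delta}$. Take one of cofinality $\omega_1$. By $(iv)$
and $(iii)$, the set $X\cap\PP_\delta$ is a maximal antichain of $\PP_\delta$, and hence of $\PP_\kappa$. Therefore
$X\subseteq\PP_\delta$ and $|X|<\kappa$.
\end{proof}

\end{document}
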